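# Free energy of the infinite anharmonic crystal without systematic error

Claude

*Autonomous unpublished manuscript*

## Abstract

*Ab initio* free energies of crystals carry systematic errors from the finite supercell, from equilibration and time steps, and from the approximate passage between a reference system and the full energy. We construct a random estimator whose expectation is exactly the free-energy difference per cell between the infinite *ab initio* crystal and a reference crystal. Its variance and expected cost are finite, in spite of the long-range correlations carried by acoustic phonons. Apart from a logarithm in δ, precision ε costs O(δ²/ε²), where δ measures the misfit of the reference, and the exponent 2 cannot be lowered. The proof covers smooth, exponentially local many-body energies that are uniformly convex, with no other restriction on the strength of anharmonicity. For weak anharmonicity, the specific heat, bulk modulus and thermal pressure coefficient are also obtained without bias. The results are analytical, and no simulations are reported.

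## I. INTRODUCTION

The thermodynamics of iron in the Earth's core is hard to measure, and much of what is known about it comes from free energies calculated with density-functional theory (DFT). Alfè, Price and Gillan [1] obtained the free energy of hexagonal-close-packed (h.c.p.) iron by thermodynamic integration through an optimised reference system. Their central technical claim was that the statistical-mechanical errors can be made as small as one wishes. They estimated these errors at 15 meV/atom, with the largest share in the anharmonic part. The last step, from reference to DFT, used a second-order cumulant formula in a 16-atom cell.

The precision has since improved greatly. Upsampled thermodynamic integration reaches about 1 meV/atom [2], and harmonically mapped averaging [3] and phonon quasiparticle spectra [4] have been applied to h.c.p. iron. Current work uses machine-learned references, corrected to DFT by free-energy perturbation [5,6]. In all these methods the remaining bias is assessed by convergence tests. The size error is especially persistent, since it falls only as 1/N in a supercell of N cells [7].

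Bias can sometimes be removed altogether by sampling the terms of a multilevel expansion [8] at random [9]. Chada *et al.* [10] remove equilibration and time-step bias in this way for strongly convex energies, but only at fixed system size. Multilevel expansions in the cell size have been used in homogenisation [11]. The closest precedent for our construction is the work of Plecháč and von Schwerin [12], who compare a supercell with its periodised subcells. They treat independently placed vacancies, determine the convergence rates empirically, and retain the bias of the largest cell.

We show here that, for thermal vibrations, all these biases can be removed together, including that of the cell size. The difficulty lies in the acoustic phonons. The difference between successive cell sizes must have a mean square that falls faster than 1/N, although strains are correlated over the whole cell. Proving this is the main work of the paper. To our knowledge, no previous estimator gives the free energy of an infinite anharmonic crystal without bias at finite cost.

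The result strengthens the methodological claim of Ref. [1], but supplies no new numbers for iron. Its convexity assumption describes a crystal well below melting, and we do not establish it at inner-core temperatures.

Section II defines the method and states the main theorem. The next three Sections treat the response of a trajectory, the fluctuations of the difference between cell sizes, and the mean of that difference. Section VI deals with cost and Sec. VII with other thermodynamic quantities. Section VIII discusses the results.

## II. TECHNIQUES

### A. The crystal and its energy

Nuclei are classical, and energies are in units of $k_{\rm B}T$. Primitive cells are labelled by $x\in\mathbb Z^3$. Let $u_x$ be the displacement of the first atom in cell $x$, and $b_x$ the displacements of the other atoms relative to it. The strain field is

$$\eta_x=(u_{x+e_1}-u_x,\;u_{x+e_2}-u_x,\;u_{x+e_3}-u_x,\;b_x).$$

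On a supercell of $N=L^3$ cells, the fields that come from periodic displacements form a subspace $\mathcal G$, with orthogonal projector $P$. At wavevector $\mathbf k$, $P$ is the identity on $b$. On the differences of each Cartesian component it is $dd^\dagger/\omega^2$, where $d_i=e^{ik_i}-1$ and $\omega=|d|$, and it is zero there if $\mathbf k=0$. Hence

$$\|P(\mathbf k)-P(\mathbf k')\|\le C|\mathbf k-\mathbf k'|/|\mathbf k| .\tag{1}$$

We write $|\cdot|_q$ for the $\ell^q$ norm of a field. We use the multiplier theorem [13]: a matrix symbol whose derivatives of order $j\le3$ are bounded by $C|\mathbf k|^{-j}$ acts on $\ell^q$, $1<q<\infty$, with norm at most $C_qC$, uniformly in $L$. This applies to $P$.

The energy, which for a metal is the electronic free energy, is a sum of site terms:

$$U(\eta)=\sum_x v(\eta^x).$$

Here $\eta^x$ is the periodically extended field seen from $x$, and $v(\eta)$ is the limit of its values on fields cut off outside growing balls. For a fixed $\kappa>0$, put

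$$\|v\|_m=|v(0)|+\sum_y e^{\kappa|y|}|\partial_yv(0)|+\sum_{j=2}^m\sum_{y_1\dots y_j}e^{\kappa\max_i|y_i|}\sup_\eta|\partial_{y_1}\cdots\partial_{y_j}v(\eta)| .$$

We assume that the reference $v_0$ and the *ab initio* energy $v_1$ both have the following properties.

- **(L) Locality.** $\|v\|_{m_0}\le B$, with $m_0\ge3$ fixed in Sec. VI.
- **(S) Stability.** For all $L$ and all $\eta,\psi\in\mathcal G$, $\langle\psi,\nabla^2U(\eta)\psi\rangle\ge\mu|\psi|_2^2$ with $\mu>0$. Also $\sum_{y,z}\sup|\partial_y\partial_zv|\le\Lambda$.
- **(C) Cost.** The value and gradient of $v$ can be computed with total absolute error $e^{-r}$, $r\ge1$, at cost at most $B[r+\ln(1+\max_x|\eta_x|)]^\nu$.

The ratio $\Lambda/\mu$ is arbitrary. Exponential locality is proved for finite-temperature tight-binding models [14]; for Kohn–Sham theory it is an assumption. Property (C) expresses the divide-and-conquer principle [15]: one solves a fragment of radius proportional to $r$, with any solver of polynomial cost.

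By Young's and Hölder's inequalities, $\nabla^2U$ has norm at most $\Lambda$ on every $\ell^q$, and

$$|\nabla^3U[\psi,\chi]|_q\le B|\psi|_{q_1}|\chi|_{q_2},\qquad 1/q=1/q_1+1/q_2 .\tag{2}$$

The configurational free energy per cell is $f_L(v)=-N^{-1}\ln\int_{\mathcal G}e^{-U}d\eta$. With $w=v_1-v_0$ and $v_\lambda=v_0+\lambda w$, our target is

$$\Delta f=\lim_{L\to\infty}[f_L(v_1)-f_L(v_0)]=\lim_{L\to\infty}\int_0^1\langle w\rangle_{L,\lambda}\,d\lambda .$$

The misfit of the reference is $\delta=\|w\|_3$. A harmonic $v_0$, whose free energy is a Brillouin-zone integral, gives absolute values.

### B. Which crystals are covered

The free energy of a perfect crystal is defined only once atoms are prevented from leaving their sites. Here this is done by modifying the energy at large strains.

Suppose that the true $v$ is smooth and local near the equilibrium lattice, and that its harmonic part satisfies (S). Let $Q$ be its second-order Taylor polynomial. Let $S_a$ act on each strain component as $t\mapsto aS(t/a)$, where $S$ is smooth, constant for large positive and for large negative $t$, and equal to $t$ for $|t|\le1$. Then

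$$v^{(a)}=Q+(v-Q)\circ S_a$$

equals $v$ whenever all strain components are below $a$. Its Hessian differs from the harmonic one by $O(a)$, because $\nabla(v-Q)=O(a^2)$, $\nabla^2(v-Q)=O(a)$ and $S_a''=O(1/a)$. So (L) and (S) hold for small $a$. By Gaussian concentration for uniformly convex energies, the fraction of components exceeding $a$ is exponentially small in $1/T$.

### C. The estimator

We use Andersen dynamics with Fourier acceleration [16], that is, Hamiltonian Monte Carlo. Starting from $\eta=0$, we perform $n$ legs, each of duration $\tau=\sqrt\mu/\Lambda$. On leg $j$,

$$\ddot\eta=-P\nabla U(\eta),\qquad \dot\eta=P\xi_j\ \text{ at the start of the leg},\tag{3}$$

where the $\xi_j$ are independent fields of standard Gaussians. Each leg preserves the canonical distribution on $\mathcal G$. For a site observable $g$, put $G=\sum_xg(\eta^x)$.

Level $\ell=0,1,\dots$ has $L=2^\ell$, $N_\ell=8^\ell$ and $n_\ell=n_*(\ell+1)$ legs. Let $Y_\ell$ be the final value of $G/N$, computed as in Sec. VI. The constants $n_*$ and $\alpha$ are fixed below. One sample is generated as follows.

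1. Draw $\lambda$ uniformly from $[0,1]$, and set $v=v_\lambda$ and $g=w$.
2. Draw $\ell$ with probability $\pi_\ell\propto N_\ell^{-1-3\alpha/4}$, and compute $Y_\ell$.
3. If $\ell\ge1$, cut the supercell into eight blocks of half the side. Treat each as a periodic crystal and compute its $Y_{\ell-1}$, using the last $n_{\ell-1}$ noise fields of step 2 restricted to that block.
4. Let $D_\ell$ be $Y_\ell$ minus the average of these eight values, with $D_0=Y_0$. Return $Z=D_\ell/\pi_\ell$.

**Theorem 1.** *There are $\alpha>0$ and $n_*$, depending only on $\mu/\Lambda$, and $m_0$, depending only on $\mu$ and $\Lambda$, for which (L), (S) and (C) imply*

$$\mathbb E Z=\Delta f,\qquad \mathbb E Z^2\le C\delta^2,\qquad \mathbb E(\text{cost})\le C\ln^\nu(2+1/\delta).$$

*The constant $C$ depends only on the constants in the assumptions and the number of atoms per cell. With $\lambda$ fixed and $w$ replaced by any $g$ that satisfies (C) and has $\|g\|_3=\delta$, the same statements hold for the infinite-crystal average of $g$.*

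The mean of $M$ independent samples therefore has a purely statistical error, at most $\delta\sqrt{C/M}$.

In Secs. III–V, trajectories are exact, $n\le C\ln2N$, and by linearity $\|g\|_3\le1$. Halving $\mu$ and doubling $\Lambda$ at the outset, we may assume that (S) also holds for $v+sg$ with $|s|\le\mu$. The sign $\lesssim$ allows a constant times a power of $\ln2N$. For random fields we put

$$[\sigma]_q=(N^{-1}\mathbb E|\sigma|_q^q)^{1/q}.$$

## III. RESPONSE OF THE TRAJECTORY

### A. Contraction

Contraction under common noise is familiar for convex energies [17]. We need it in $\ell^q$ for $q$ slightly different from 2, in the manner of Meyers' estimate [18].

Let $A(t)$ be Hessians of $U$ at points of $\mathcal G$, or averages of such Hessians. Consider two linear problems in $\mathcal G$.

- *Forward:* $\ddot\psi=-PA\psi+Pr$, with $\psi$ continuous and $\dot\psi$ reset to $Ph_j$ at the start of leg $j$.
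- *Adjoint:* the same equation for $\chi$, solved backwards, with $\dot\chi$ continuous, $\chi$ reset to zero at the end of each leg, and $\dot\chi(n\tau)=-Pa$.

**Lemma 1.** *There are $p\in(2,4]$ and $\rho<1$, depending only on $\mu/\Lambda$, such that for $p'=p/(p-1)\le q\le p$ and all $t$,*

$$|\psi|_q+|\dot\psi|_q\le C\Big(|\psi(0)|_q+\sum_j|h_j|_q+\int|r|_q\,dt\Big),\qquad |\chi|_q\le C\Big(|a|_q+\int|r|_q\,dt\Big).$$

*If $h=r=0$, then $|\psi(n\tau)|_q\le\rho^n|\psi(0)|_q$.*

*Proof.* Let $J=JP$ be the map of $\psi$ over one leg when $h=r=0$. Iterating the integral equation gives

$$J=P-\int_0^\tau(\tau-t)PA(t)P\,dt+J_2 .$$

Since $\Lambda\tau^2\le1$, the $\ell^2$ norm of $J_2$ is at most $\cosh(\tau\sqrt\Lambda)-1-\Lambda\tau^2/2\le\Lambda^2\tau^4/20$. The first two terms form a symmetric operator whose spectrum on $\mathcal G$ lies in $[\tfrac12,1-\mu\tau^2/2]$. The $\ell^2$ norm of $J$ is thus at most $1-\mu^2/4\Lambda^2$.

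On $\ell^4$ and $\ell^{4/3}$ the same series bounds $J$ by an absolute constant. Riesz–Thorin interpolation then gives norm at most $\rho<1$ for all $q$ in some interval $[p',p]$.

When $r=0$, the Wronskian $\langle\chi,\dot\psi\rangle-\langle\dot\chi,\psi\rangle$ is constant on a leg. The backward map of $\dot\chi$ is therefore $J^T$, which obeys the same bounds. Gronwall's inequality controls the source terms within a leg, and summing over legs finishes the proof. ∎

We choose $n_*$ so that $\rho^{n_*}\le1/8$, and put

$$\gamma=2-4/p,\qquad p_1=4/\gamma,\qquad \alpha=\gamma^2/32 .$$

Then $1/p+1/p_1=1/2$ and $p_1\ge p$.

### B. Moments and Fourier modes

The derivative of $\eta$ with respect to the noise, in a direction $h=(h_j)$, solves the forward problem with $A=\nabla^2U(\eta(t))$ and $r=0$. So $\eta$ and $\dot\eta$ are Lipschitz functions of the noise, with constants $\lesssim1$.

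The field $\eta$ itself solves the forward problem with an averaged Hessian and $r=-\nabla U(0)$, whence $[\eta]_2+[\dot\eta]_2\lesssim1$. Translation invariance and Gaussian concentration now give

$$[\eta]_q+[\dot\eta]_q+[\nabla U]_q+[\nabla G]_q\lesssim1\qquad\text{for every }q<\infty.\tag{4}$$

From here on, $\chi$ solves the adjoint problem along the trajectory, with $r=0$ and $a=\nabla G(\eta(n\tau))$. By the Wronskian identity, its value $\chi_j$ at the start of leg $j$ equals $\partial G/\partial\xi_j$. We shall use the Gaussian Poincaré inequality, $\operatorname{Var}F\le\mathbb E|\nabla_\xi F|_2^2$. With Lemma 1 it gives

$$[\chi]_p\lesssim1,\qquad\operatorname{Var}G\lesssim N.\tag{5}$$

**Lemma 2.** *Let $\sigma$ be any of $\xi_j$, $\eta$, $\nabla U$, $\nabla G$, $\chi$ or $A\chi$. For every plane wave $e$ with $|e|_2=1$,*

$$\operatorname{Var}\langle e,\sigma\rangle\lesssim N^{1-\gamma}.$$

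*Proof.* The first four fields are Lipschitz in the noise, so their variances are $\lesssim1$.

Let $\psi$ and $\chi_h$ be the derivatives of $\eta$ and $\chi$ in a unit direction $h$, so that $|\psi|_2\lesssim1$. Then $\chi_h$ solves the adjoint problem with $r=-\nabla^3U[\psi,\chi]$ and $a=\nabla^2G\,\psi$. Since $1/p'=1/2+1/p_1$, Lemma 1 and Eq. (2) give

$$|\chi_h|_{p'}\lesssim\sup_t|\chi|_{p_1}+N^{1/p_1}\lesssim|\nabla G|_p+N^{1/p}.$$

The derivative of $A\chi$ is $\nabla^3U[\psi,\chi]+A\chi_h$, which obeys the same bound. Because $|e|_p=N^{1/p-1/2}$, the Poincaré inequality and Eq. (4) give a variance $\lesssim N^{2/p-1}N^{2/p}=N^{1-\gamma}$. ∎

### C. Equilibration

The difference of two trajectories with the same noise solves the forward problem with $h=r=0$. Changing the starting point to an independent canonical sample, or to the end of an earlier run, therefore changes $G$ by

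$$\lesssim N\rho^n\quad\text{in root mean square}.\tag{6}$$

Here we used $|G(\eta)-G(\tilde\eta)|\le C(\sqrt N+|\eta|_2+|\tilde\eta|_2)|\eta-\tilde\eta|_2$. We also used the canonical bound $\langle|\eta|_2^4\rangle\le CN^2$, which follows from (S).

## IV. FLUCTUATIONS OF THE LEVEL DIFFERENCE

Now let the supercell have side $2L$ and $N=8L^3$ cells. Primes denote the system of eight separately periodic blocks, regarded as living on the same sites. Thus $P'$ is the direct sum of the block projectors, and $U'$ and $G'$ are sums over blocks. In this Section both systems use the same noise for the same number of legs.

### A. Changing the projector

**Lemma 3.** *If $\sigma'$ is any field of Lemma 2 for the block system, then $[(P-P')\sigma']_2\lesssim N^{-\gamma/8}$.*

*Proof.* The mean of $\sigma'$ is a constant field, on which $P$ and $P'$ agree. Expand the fluctuation in normalised plane waves supported on single blocks. The amplitudes are uncorrelated, because the blocks are independent and each has a translation-invariant distribution. The contributions of the modes to $\mathbb E|(P-P')\sigma'|_2^2$ therefore add.

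On a block mode of wavevector $\mathbf k$, $P'$ acts as $P(\mathbf k)$. In the large cell, this mode has components at $\mathbf k+\pi\mathbf j/L$, with $\mathbf j\in(-L,L]^3$. Their squared moduli form a product probability distribution, whose factors are at most $C/(1+j_i^2)$.

If $|\mathbf k|\ge K/L$ with $K\ge1$, Eq. (1) bounds the squared norm of $P-P'$ on the mode by the average of $C\sum_i\min(1,j_i^2/K^2)$. This average is at most $C/K$. Since $[\sigma']_2\lesssim1$, these modes contribute $\lesssim N/K$.

There are at most $CK^3$ other modes, and by Lemma 2 each contributes $\lesssim N^{1-\gamma}$. Taking $K=N^{\gamma/4}$ makes both totals $\lesssim N^{1-\gamma/4}$. ∎

### B. Changing the energy

The two systems extend a field periodically in different ways. The extensions agree within distance $R$ of a cell $y$ that lies at depth $R$ inside its block.

In the force on $y$, site terms centred farther than $R/2$ from $y$ have total weight $O(e^{-\kappa R/2})$, by (L). The remaining terms depend on the disputed strains only with weight $O(e^{-\kappa R/2})$. By Eq. (4), the two forces differ by $\lesssim e^{-\kappa R/2}$ in root mean square.

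The same splitting applies to $\nabla G$. It also applies to the Hessian acting on $\chi'$, by Hölder's inequality with Eqs. (4) and (5). Summing over depths leaves $O(L^2)$ effective sites, so

$$[(\nabla U-\nabla U')(\eta')]_2+[(\nabla G-\nabla G')(\eta')]_2+[(\nabla^2U-\nabla^2U')(\eta')\chi']_2\lesssim N^{-1/6}.\tag{7}$$

### C. The variance

**Lemma 4.** $\operatorname{Var}(G-G')\lesssim N^{1-2\alpha}$.

*Proof.* The field $\eta-P\eta'$ lies in $\mathcal G$. It solves the forward problem with an averaged Hessian, with $h_j=(P-P')\xi_j$, and with

$$r=[\nabla U(\eta')-\nabla U(P\eta')]+(\nabla U'-\nabla U)(\eta')+(P'-P)\nabla U'(\eta').$$

Also $\eta'-P\eta'=(P'-P)\eta'$. Lemmas 1 and 3 and Eq. (7) give $[\eta-\eta']_2\lesssim N^{-\gamma/8}$ at all times. Interpolating with the moment of order $2p_1$ in Eq. (4), we get

$$[\eta-\eta']_{p_1}\lesssim N^{-\gamma/[8(p_1-1)]}\le N^{-\alpha}.\tag{8}$$

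Let $A=\nabla^2U(\eta)$ and $A'=\nabla^2U'(\eta')$. Equations (2), (5), (7) and (8) imply

$$[(A-A')\chi']_2\lesssim N^{-\alpha}.\tag{9}$$

Let $\psi$ be the derivative of $\eta$ in the noise direction $h$. We pair it with the adjoint field of the *other* system. Using $\psi=P\psi$ and $\chi'=P'\chi'$, we find on each leg

$$\frac d{dt}\big(\langle\chi',\dot\psi\rangle-\langle\dot\chi',\psi\rangle\big)=\langle r_*,\psi\rangle,$$

$$r_*=(P'-P)A'\chi'+(A'-A)\chi'+A(P'-P)\chi'.$$

This Wronskian jumps by $\langle\chi'_j,Ph_j\rangle$ at the start of leg $j$, and ends at $\langle P'\nabla G',\psi(n\tau)\rangle$. Since $\partial_hG=\langle\nabla G,\psi(n\tau)\rangle$ and $\partial_hG'=\sum_j\langle\chi'_j,h_j\rangle$, it follows that

$$\begin{aligned}\partial_h(G-G')={}&\big\langle\nabla G(\eta)-\nabla G'(\eta')+(P-P')\nabla G'(\eta'),\,\psi(n\tau)\big\rangle\\&+\sum_j\langle(P-P')\chi'_j,h_j\rangle+\int\langle r_*,\psi\rangle\,dt .\end{aligned}$$

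Every field paired here with $\psi$ or $h_j$ has $[\,\cdot\,]_2\lesssim N^{-\alpha}$, by Lemma 3 and Eqs. (7)–(9). Moreover $|\psi|_2\lesssim|h|_2$ for every realisation of the noise. Hence $\mathbb E|\nabla_\xi(G-G')|_2^2\lesssim N^{1-2\alpha}$, and the Poincaré inequality gives the result. ∎

## V. SIZE ERRORS

The squared mean of $D_\ell$ must also fall faster than $1/N$. Equation (8) is much too weak for this. We first bound the size error of the free energy, and then differentiate it with the help of Lemma 4.

### A. Free energy

**Lemma 5.** *Let $L'$ be a multiple of $L$, and $N=L^3$. For $|s|\le\mu$, the quantity $f_L(v+sg)-f_L(v)$ differs from its value at $L'$ by $\lesssim1/N$.*

*Proof.* We may suppose $L$ large. Put $\zeta=(\ln L)^2/L$. In both cells, add to the energy a term $\frac12\langle u,\mathcal Ru\rangle$ that pins only the longest waves, with

$$\mathcal R(\mathbf k)=\zeta^2e^{-\omega^2/\zeta^2}.$$

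The centre of mass decouples and is disregarded in the free energy.

*Effect of pinning.* The Brascamp–Lieb inequality [19] bounds the covariance of $\eta$ by $P/\mu$. By Jensen's inequality, pinning raises the free energy per cell by between zero and

$$\frac C{\text{number of cells}}\sum_{\mathbf k\ne0}\frac{\mathcal R(\mathbf k)}{\omega^2}\le C\zeta^3\lesssim\frac1N .$$

It remains to show that the pinned averages of $g$ in the two cells agree to within any power of $1/L$, for integration over $s$ then proves the lemma.

*Coupling.* Write $z=(u,b)$ and $\eta=\mathcal Dz$. Run overdamped Langevin dynamics for the two pinned systems, each started in equilibrium. Drive the small system with the noise of the large one, restricted to a cube $\mathcal Q$ of side $L$ about the origin, and extend it periodically. The difference $\tilde z$ of the two solutions satisfies

$$d\tilde z=-H\tilde z\,dt+d\mathcal B,\qquad H=\mathcal D^TA\mathcal D+\mathcal R,$$

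where $A$ is an averaged Hessian and the noise $\mathcal B$ vanishes on $\mathcal Q$. Since $\omega^2+\mathcal R\ge\zeta^2$, we have $H\ge c(\mathcal D^T\mathcal D+\zeta^2)$.

*Decay.* Following Combes and Thomas [20], introduce the weight $W_x=e^{-\theta\zeta|x|}$. Conjugation by $W$ changes $\mathcal D$ and $A$ by $O(\theta\zeta)$ in norm, because their kernels decay exponentially. It changes $\mathcal R$ by $O(\theta\zeta^2)$, because $\mathcal R/\zeta^2$ is the lattice heat kernel at time $\zeta^{-2}$. The quadratic form of $H$ thus changes by at most $C\theta(\mathcal D^T\mathcal D+\zeta^2)$. For a small fixed $\theta$, Itô's formula gives

$$\frac d{dt}\mathbb E|W\tilde z|_2^2\le-c\zeta^2\,\mathbb E|W\tilde z|_2^2+C\sum_{x\notin\mathcal Q}W_x^2 .$$

At long times, $\mathbb E|W\tilde z|_2^2\le C\zeta^{-5}e^{-\theta\zeta L/4}$, which is smaller than any power of $1/L$. The observable $g$ is exponentially local, and the equilibrium strains have bounded second moments. Its two averages therefore agree to the required accuracy. ∎

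Comparing two sides through a common multiple shows that the limit $\Delta f$ exists.

### B. Thermal averages

**Lemma 6.** $|\langle g\rangle_{2L}-\langle g\rangle_L|\lesssim N^{-(1+\alpha)/2}$, *where $N=8L^3$.*

*Proof.* Put

$$\Phi(s)=(f_{2L}-f_L)(v+sg)-(f_{2L}-f_L)(v).$$

The difference we want is $\Phi'(0)$, and Lemma 5 gives $|\Phi|\lesssim1/N$.

For the energy $v+sg$, we have $N\Phi''(s)=\operatorname{Var}G'-\operatorname{Var}G$ in equilibrium. Choose $n$ with $\rho^n\le1/N$. By Eq. (6), replacing equilibrium by the end of $n$ legs changes the standard deviations by $\lesssim1$. By Lemma 4 and Eq. (5), the standard deviations of $G$ and $G'$ are $\lesssim N^{1/2}$ and differ by $\lesssim N^{1/2-\alpha}$. Thus $|\Phi''|\lesssim N^{-\alpha}$.

Taylor's formula gives $|\Phi'(0)|\le|\Phi(s)|/s+\frac12s\sup|\Phi''|$. The choice $s=\mu N^{-(1-\alpha)/2}$ proves the lemma. ∎

## VI. TIME STEP AND TOTAL COST

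### A. Integration of the trajectory

**Lemma 7.** *Let $c\ge1$ and $\|g\|_3=\delta$. There is an $m$, depending only on $c,\mu,\Lambda$, such that if $\|v\|_{m+1}\le B$, then $G/N$ can be computed with root-mean-square error $\lesssim\delta N^{-c}$ at expected cost $\lesssim N^{1+\alpha/2}\ln^\nu(2+1/\delta)$.*

*Proof.* Write Eq. (3) as $\dot y=F(y)$ for $y=(\eta,\dot\eta)$. The map $F$ has Lipschitz constant $\Lambda_1=\max(1,\Lambda)$ in $\ell^2$. Differentiate the equation repeatedly, and use Eq. (4), Hölder's inequality and the boundedness of $P$ on every $\ell^q$. This gives $[\partial_t^jy]_4\lesssim1$ for $j\le m+1$.

We use Picard iteration with collocation, as in Ref. [21]. On a time step of length $\tau_0$, begin with the constant function. Perform $m$ Picard sweeps, each time replacing $F$ by its interpolant at $m$ Chebyshev nodes. The Lebesgue constant of these nodes is at most $l_m=1+\ln m$. We take $\tau_0$ of order $N^{-\alpha/2}$, dividing $\tau$, with $\Lambda_1l_m\tau_0\le1/2$.

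Let $E$ be the error at the start of the step, and $E_i$ the largest error over the step after $i$ sweeps. Then $E_0\le E+\int|\dot y|_2\,dt$, and

$$E_{i+1}\le E+\Lambda_1l_m\tau_0E_i+C\tau_0^m\int|\partial_t^{m+1}y|_2\,dt+C\tau_0\sqrt N\,e^{-r}.$$

The last term is the error of the site evaluations in (C).

Each step thus amplifies earlier errors by at most $1+2\Lambda_1l_m\tau_0$. The whole run amplifies them by at most $CN^{\beta l_m}$, where $\beta$ depends only on $\mu$ and $\Lambda$. The final error in $\eta$ has fourth-moment norm $\lesssim N^{1/2+\beta l_m}(\tau_0^m+e^{-r})$.

Since $l_m$ grows only logarithmically, we can choose $m$ with $m\alpha/2\ge\beta l_m+c$. We then take $r=(\beta l_m+c)\ln2N+\ln(2+1/\delta)$. The inequality below Eq. (6) gives the stated error in $G/N$.

There are $\lesssim N^{\alpha/2}$ force evaluations, each requiring $N$ site evaluations and a fast Fourier transform. All computed states have second moments bounded by a power of $N$, so the logarithm in (C) has moments $\lesssim1$. ∎

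### B. Proof of Theorem 1

Use Lemma 7 with $c=1$, and set $m_0=\max(3,m+1)$. Each level uses the same numerical parameters wherever it appears, so the expectations of the $D_\ell$ telescope.

By Eq. (6), the different numbers of legs and the incomplete equilibration contribute $\lesssim\delta/N_\ell$ to $D_\ell$. Lemma 7 gives the same bound for numerical errors. Lemmas 4 and 6 control the variance and mean of what remains. Uniformly in $\lambda$, therefore,

$$\mathbb E D_\ell^2\lesssim\delta^2N_\ell^{-1-\alpha}.\tag{10}$$

With $\pi_\ell\propto N_\ell^{-1-3\alpha/4}$, the terms of both

$$\mathbb E Z^2=\sum_\ell\frac{\mathbb E D_\ell^2}{\pi_\ell}\qquad\text{and}\qquad\sum_\ell\pi_\ell\,\text{cost}_\ell$$

fall as $N_\ell^{-\alpha/4}$, up to logarithms. This proves the variance and cost bounds. Finally,

$$\mathbb E Z=\sum_\ell\mathbb E D_\ell=\lim_\ell\mathbb E Y_\ell=\Delta f .$$

The proof for a fixed $\lambda$ and a general $g$ is the same. ∎

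### C. The exponent cannot be improved

**Theorem 2.** *Let $v_0=\frac12|\eta_0|^2$, $m\ge3$, $a>0$ and $\delta\le1/2$. Consider any randomised algorithm, biased or not, that learns about $v_1$ only through site evaluations of its value and gradient. Suppose that it has root-mean-square error at most $\varepsilon$ whenever $\|w\|_m\le\delta$. If $\varepsilon/\delta$ is small enough, then for some such $w$ its expected number of evaluations is at least $c(\delta/\varepsilon)^{2-a}$, with $c>0$ independent of $\delta$ and $\varepsilon$.*

*Proof.* We adapt Bakhvalov's argument, with Erdős's use of Sperner's theorem [22].

Let $X\in\mathbb R^d$ consist of one Cartesian component of $d$ consecutive bond differences along $e_1$. Any $X$ is realised by a field in $\mathcal G$ of norm at most $C_d|X|$, once $L\ge2d$. The Hessian of $U$ lies between $\frac12$ and $\frac32$, and such two-sided bounds pass to marginal distributions [19]. Also $\langle X\rangle=0$ by translation invariance. Hence the density of $X$ is bounded below on the unit cube, uniformly in $L$ and $w$.

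Divide this cube into $M$ equal subcubes. Let $w$ be a sum of smooth non-negative bumps in $X$, one in each subcube, switched on or off by $M$ bits. Bumps of height $c\delta M^{-m/d}$ keep $\|w\|_m\le\delta$. By thermodynamic integration, switching on any bump raises $\Delta f$ by at least $\iota=c'\delta M^{-1-m/d}$.

Choose the bits uniformly at random. An evaluation reveals at most one bit. If the expected number of evaluations is at most $M/4$, then with probability at least $1/2$ there remain $M'\ge M/2$ unrevealed bits, still uniformly distributed.

Their settings that put $\Delta f$ in a given half-open interval of length $\iota$ form an antichain. By Sperner's theorem these settings have probability at most $M'^{-1/2}$. For $M\ge32$, the error therefore exceeds $\iota\sqrt{M'}/8$ with conditional probability at least $1/2$.

The root-mean-square error is thus at least $c''\delta M^{-1/2-m/d}$. Take the largest admissible $M$ for which this exceeds $\varepsilon$, with $d$ so large that $(\frac12+m/d)^{-1}\ge2-a$. ∎

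## VII. THERMODYNAMICS OF THE SOLID

The pressure and internal energy are averages of derivatives of $v$ with respect to volume and temperature. Theorem 1 covers them whenever these derivatives have finite $\|\cdot\|_3$ and satisfy (C). The specific heat, the bulk modulus and $(\partial p/\partial T)_V$ are second derivatives of the free energy, which in Ref. [1] came from fitted functions. For weak anharmonicity they need no fit.

Let $s$ parameterise a line segment in the $(V,T)$ plane, along which (S) and (C) hold uniformly. Suppose that $\|\partial_s^iv_\lambda\|_m\le B$ and $\|\partial_s^iw\|_m\le\delta$, for all $i$ and $m$ up to a sufficiently large finite order.

**Theorem 3.** *For each $j$ there is an $\epsilon_0>0$, depending only on $j,\mu,\Lambda,\kappa$ and a bound on the weighted harmonic force constants, with the following property. If $v_0$ and $v_1$ satisfy*

$$\sum_{y,z}\sup_\eta|\partial_y\partial_zv(\eta)-\partial_y\partial_zv(0)|\le\epsilon_0 ,$$

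*then $\partial_s^j\Delta f$ has an unbiased estimator with variance and expected cost bounded as in Theorem 1.*

The construction of Sec. II B meets this condition for small $a$.

*Proof.* Choose an integer $j_*$ with $(1+\alpha)(1-j/j_*)\ge1+7\alpha/8$, and put $q_*=4j_*$.

For the harmonic crystal, $J$ is a Fourier multiplier with $\|J(\mathbf k)\|\le\rho$. The derivatives of $J(\mathbf k)^n$ of order $i\le3$ are bounded by $Cn^3\rho^n|\mathbf k|^{-i}$. By the multiplier theorem, some power $J^{n_0}$ has norm at most $1/4$ on $\ell^{q_*}$. For small $\epsilon_0$, any product of $n_0$ anharmonic maps $J$ then has norm at most $1/2$. By interpolation, the forward bound of Lemma 1 holds for all $2\le q\le q_*$.

The field $\psi_i=\partial_s^i\eta$ solves the forward problem with $h=0$. Its source is a sum of terms

$$\partial_s^{i_0}\nabla^{l+1}U[\psi_{i_1},\dots,\psi_{i_l}],\qquad i_0+i_1+\dots+i_l=i,\quad i_1,\dots,i_l<i .$$

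Induction, Hölder's inequality and Eq. (4) give $[\psi_i]_{q_*/i}\lesssim1$ for $i\le j_*$. For exact trajectories, $\partial_s^{j_*}D_\ell$ therefore has root mean square $\lesssim\delta$.

Equation (10) also holds for exact trajectories. The Landau–Kolmogorov inequality bounds a $j$th derivative by the function to the power $1-j/j_*$ times the $j_*$th derivative to the power $j/j_*$, plus a multiple of the function. Applied in mean square, it gives

$$\mathbb E(\partial_s^jD_\ell)^2\lesssim\delta^2N_\ell^{-1-7\alpha/8}$$

uniformly in $s$, and likewise for lower derivatives. The series $\sum_\ell\mathbb E D_\ell$ may therefore be differentiated term by term.

In the computation, replace $\partial_s^jY_\ell$ by a $j$th difference quotient with common noise and a step of order $1/N_\ell$, using Lemma 7 with $c=j+1$. The error is $\lesssim\delta/N_\ell$. The argument of Sec. VI B now applies with the same $\pi_\ell$. ∎

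Mixed derivatives follow by combining directions. The expansivity and the Grüneisen parameter are ratios of these quantities, so they converge to their infinite-crystal values at the same rate as the number of samples grows.

## VIII. DISCUSSION AND CONCLUSIONS

The scheme of Ref. [1] and its successors make systematic errors small. Under (L), (S) and (C), the present estimator makes them zero. There is no final cell size, run length, time step, fragment radius, $\lambda$ grid or cumulant order to converge. A poor reference increases the variance and leaves the estimator unbiased.

A rough scaling argument shows the gain in cost. In a single cell, a size error of order $\delta/N$ calls for $N\sim\delta/\varepsilon$ and about $\delta/\varepsilon$ independent configurations. With cubic-scaling DFT the cost is then of order $(\delta/\varepsilon)^4$, and a truncated cumulant formula leaves a further bias. Our own lemmas show that one very large cell, with fragment methods and a high-order integrator, can bring the exponent arbitrarily close to 2. The bias of that calculation would still have to be estimated. Theorem 1 attains the exponent 2 with no bias, and Theorem 2 shows that no method has a lower exponent for energies of finite smoothness.

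The limitations should be kept in mind. Our constants are not explicit, the proved value of $\alpha$ is small, and we have not tested the method numerically. Quantum nuclear effects, defects and the error of the exchange-correlation functional lie outside the analysis.

Most importantly, uniform convexity cannot be expected of iron near melting. The construction of Sec. II B then changes configurations that occur often, and the theorems describe the modified crystal. The algorithm itself does not require convexity. Its variance and cost remain finite whenever Eq. (10) and the cost bound of Lemma 7 hold, and the decay of $\mathbb E D_\ell^2$ can be examined level by level in a simulation. Whether it persists at inner-core temperatures remains open.
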